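\documentclass{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\csg}{\operatorname{CSG}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title{Connected graphs with large excess, by a change of sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of de Panafieu's complete asymptotic expansion
for the number of connected graphs whose excess is proportional to their number of vertices.
The generating function of all graphs is multiplied by a copy of itself in which one sign is changed.
The trees cancel, and the binomial theorem gives each coefficient of the product as a single power.
The expansion then comes from a saddle-point integral in one variable.

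\noindent \textbf{keywords.} connected graphs, asymptotic expansion, generating functions, saddle-point method
\end{abstract}

\section{Introduction}

Let $\csg_{n,k}$ count the connected simple graphs on $n$ labelled vertices
that have $n+k$ edges. The integer $k$ is called their \emph{excess}.
This article concerns the case where $k$ and $n$ are large and of the same order.

\paragraph{Related works}

For small excess, the asymptotics of $\csg_{n,k}$ is due to \cite{W80},
and \cite{FSS04} gave all the correction terms when $k$ is fixed.
For $k$ proportional to $n$, the dominant term was found by \cite{BCM90}.
It was obtained again by \cite{PW05} from the enumeration of cores,
by \cite{HS06} from breadth-first search,
and by \cite{CMS07} from the giant component of a random graph.
The related probability that a sparse binomial random graph is connected
had been estimated by \cite{S70}; see \cite{CS25} for a recent treatment.
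\cite{AV26} determine the exponential order for graphs with several types of vertices.

The complete expansion for linear excess is the main theorem of \cite{dP16}.
The only proofs we know are the one given there and its longer version \citep{dP19}.
Trees cause heavy cancellations in the logarithm of the generating function of graphs,
so those proofs follow Pittel and Wormald in discarding the tree components first.
To do so, they count multigraphs of minimum degree at least~$2$,
remove loops and double edges by an inclusion-exclusion over ``patchworks'',
and graft trees on the vertices.
The asymptotic analysis then combines a truncation of this inclusion-exclusion,
estimates for a divergent series, and a bivariate saddle-point method.

\paragraph{Contributions}

We give a new proof of that theorem, in the following uniform version.

\begin{theorem} \label{th:main}
Fix $d \geq 1$, and let $n \to \infty$ while $k/n$ stays in a compact subset of $(0,\infty)$.
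Let $\lambda$ be the positive solution of
$\frac{\lambda}{2} \frac{e^\lambda+1}{e^\lambda-1} = 1 + \frac{k}{n}$. Then, uniformly,
\[
  \csg_{n,k} = D_{n,k} \left( 1 + c_1 n^{-1} + \cdots + c_{d-1} n^{-(d-1)} + \bigO(n^{-d}) \right),
\]
where
\[
  D_{n,k} =
  \frac{n^{n+k}}{\sqrt{2\pi n}}
  \left( \frac{e^{\lambda/2} - e^{-\lambda/2}}{\lambda^{1+k/n}} \right)^n
  \frac{(e^\lambda - 1 - \lambda)\, e^{-\left(1+\frac{k}{2n}\right)\lambda}}
       {\sqrt{\frac{\lambda}{2} (e^{2\lambda} - 1 - 2\lambda e^\lambda)}},
\]
and each $c_r$ is a computable rational function of $\lambda$ and $e^\lambda$,
analytic for $\lambda > 0$.
\end{theorem}

This includes the case where $k/n$ has a positive limit.
As in the original proof, the constants $c_r$ are evaluated at the saddle point,
which is determined by the ratio $k/n$.

We keep the idea of discarding the trees before taking a logarithm,
but we do it by parity: trees have odd excess,
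so they vanish when a suitable series $F(z,t)$ is multiplied by $F(z,-t)$.
This product has explicit coefficients (Lemma~\ref{th:product}).
The identity is elementary and may have been noticed before,
but we have not seen it applied to this problem.
It replaces the cores, the patchworks and the inclusion-exclusion.
The sums that remain are bounded by geometric series,
and the saddle point involves one variable.

Two other ideas are borrowed: the tree inequality of \cite{P67},
and the principle of \cite{W70} and \cite{B75}
that, for a rapidly growing series $A = \sum a_n z^n$,
the $n$th coefficient of $\log A$ is close to the first terms of $\sum_j a_{n-j} [z^j] A^{-1}$.
We prove both in the form we need.
Apart from basic analysis, we assume only the exponential formula,
Cayley's formula and Lagrange inversion, for which see \cite{FS09}.

\section{Notations and models}

\paragraph{Notations}

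We write $[z^n] f(z)$ for the coefficient of $z^n$ in $f$. Four functions appear throughout:
\[
  \sigma(x) = \frac{\sinh(x/2)}{x/2},
  \qquad
  \tau(x) = \frac{x}{e^x-1},
\]
\[
  \mu(x) = 1 + \frac{x \sigma'(x)}{\sigma(x)} = \frac{x}{2} \coth \frac{x}{2} = \tau(x) + \frac{x}{2},
  \qquad
  v(x) = x \mu'(x) = \mu(x) - \frac{1}{\sigma(x)^2}.
\]
The series $\sigma(x) = 1 + x^2/24 + \cdots$ has nonnegative coefficients, and
\begin{equation} \label{eq:sigma}
  |\sigma(x)| \leq \sigma(|x|) \leq e^{|x|/2},
  \qquad \text{the first inequality being strict when $x$ is not real.}
\end{equation}
For $x > 0$, the function $\sigma$ is strictly increasing,
and we have $\sigma > 1$, $\mu > 1$ and $0 < \tau < 1$.
Hence $v > 0$, and $\mu$ increases from $1$ to $\infty$.
The equation of Theorem~\ref{th:main}, which reads $\mu(\lambda) = 1 + k/n$,
therefore has a unique positive solution.

\paragraph{Graphs}

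All series in $z$ are formal unless they are evaluated.
The decomposition of a graph into its components gives the exponential formula
\[
  \sum_{n \geq 0} (1+w)^{\binom{n}{2}} \frac{z^n}{n!}
  = \exp \bigg( \sum_{n \geq 1} \sum_{k \geq -1} \csg_{n,k} w^{n+k} \frac{z^n}{n!} \bigg).
\]
We replace $w$ with $e^t - 1$, as in the usual passage to multigraphs \citep{JKLP93},
and $z$ with $z/t$:
\begin{equation} \label{eq:F}
  F(z,t) := \sum_{n \geq 0} \frac{e^{t \binom{n}{2}}}{t^n} \frac{z^n}{n!}
  = \exp \bigg( \sum_{n \geq 1} C_n(t) \frac{z^n}{n!} \bigg),
  \qquad
  C_n(t) := \frac{1}{t^n} \sum_{k \geq -1} \csg_{n,k} (e^t-1)^{n+k}.
\end{equation}
The Laurent series $C_n(t)$ converges for $t \neq 0$ and has nonnegative coefficients.
Its only term of negative degree is $n^{n-2}/t$, which comes from the trees.

\paragraph{Trees}

The series $T(z)$ of rooted trees satisfies $T = z e^T$ and converges for $|z| < 1/e$.
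For $0 < y < 1$, we have $T(y e^{-y}) = y$.
Lagrange inversion, in the form $[z^n] \frac{f(T)}{1-T} = [y^n] f(y) e^{ny}$, gives
\begin{equation} \label{eq:lagrange}
  \sum_{n \geq 0} (n-1)^n \frac{z^n}{n!} = \frac{e^{-T(z)}}{1-T(z)}.
\end{equation}

In the left half-plane, $C_n(t)$ is bounded by its tree term.
This is the inequality of \cite{P67}; see \cite{S01} for complex weights.
The proof below is the classical partition by external activity \citep[see][]{GS96}.

\begin{lemma} \label{th:penrose}
If $\Real t \leq 0$ and $t \neq 0$, then $|C_n(t)| \leq n^{n-2}/|t|$.
\end{lemma}

\begin{proof}
Order the edges of the complete graph,
and group the connected graphs by their minimum spanning tree $S$.
Let $E_S$ be the set of edges outside $S$
that are larger than every edge on the path of $S$ joining their ends.
The graphs in the group of $S$ are exactly the unions of $S$ with a subset of $E_S$. So
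\[
  t^n C_n(t) = (e^t-1)^{n-1} \sum_S e^{t |E_S|}.
\]
There are $n^{n-2}$ trees, and $\Real t \leq 0$ implies $|e^t| \leq 1$ and $|e^t - 1| \leq |t|$.
\end{proof}

\section{Exact enumeration}

By Lemma~\ref{th:penrose}, one of $C_n(t)$ and $C_n(-t)$ is always under control,
so it will be enough to know their sum. Set
\[
  L_n(t) = \frac{C_n(t) + C_n(-t)}{n!},
  \qquad
  L(z,t) = \sum_{n \geq 1} L_n(t) z^n.
\]
The odd powers of $t$ cancel, and the pole with them.
Thus $L_n$ is an entire function with nonnegative Taylor coefficients.
The whole proof rests on the next identity.

\begin{lemma} \label{th:product}
The series $A(z,t) = e^{L(z,t)}$ is equal to $\sum_{n \geq 0} a_n(t) z^n$, where
\[
  a_n(t) = \frac{(n-1)^n}{n!} \, \sigma\big((n-1)t\big)^n.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:F}, $A(z,t) = F(z,t) F(z,-t)$.
Since $\binom{n-j}{2} - \binom{j}{2} = (n-2j) \frac{n-1}{2}$, we get
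\[
  n! \, t^n [z^n] A(z,t)
  = \sum_{j=0}^n \binom{n}{j} (-1)^j e^{(n-2j)(n-1)t/2}
  = \big( e^{(n-1)t/2} - e^{-(n-1)t/2} \big)^n. \qedhere
\]
\end{proof}

Let $b_j(t) = [z^j] A(z,t)^{-1}$.
Since $L$ has nonnegative coefficients in $z$ and $t$,
the coefficients of $L$ and of $e^{-L}$ are bounded in absolute value by those of $e^L$.
Together with $j^j/j! \leq e^j$, this gives, for all complex $t$,
\begin{equation} \label{eq:bound}
  |a_j(t)|,\ |b_j(t)|,\ |L_j(t)| \ \leq\ a_j(|t|) \ \leq\ \big( e \, \sigma(j|t|) \big)^j.
\end{equation}

\begin{theorem} \label{th:exact}
For all $n \geq 1$,
\[
  C_n(t) + C_n(-t) = n! \sum_{j=0}^n a_{n-j}(t) \, b_{n,j}(t),
  \qquad \text{where} \quad
  b_{n,j}(t) = [z^j] \exp \bigg( - \sum_{p \leq n/2} L_p(t) z^p \bigg).
\]
Moreover, $b_{n,j} = b_j$ when $j \leq n/2$.
\end{theorem}

\begin{proof}
The sum over $j$ is the coefficient of $z^n$ in
$A \exp(-\sum_{p \leq n/2} L_p z^p) = \exp(\sum_{p > n/2} L_p z^p)$.
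This coefficient is $L_n$, because a product of two terms of the last sum has degree greater than $n$.
The second claim holds because $[z^j] e^{-L}$ involves only $L_1, \ldots, L_j$.
\end{proof}

\section{Asymptotics of connected graphs}

We estimate $C_n(t)$ on the circle $|t| = \lambda/n$, then integrate along it.
Fix a compact interval $I \subset (0,\infty)$ containing all the values of $\lambda$
that occur in Theorem~\ref{th:main}.
We write $x = \lambda e^{i\theta}$, with $\lambda \in I$ and $|\theta| \leq \pi$,
and all estimates are uniform in $\lambda$ and $\theta$.
A quantity is called \emph{negligible} if it is
$\bigO\big( n^{-q} (n \sigma(\lambda))^n \big)$ for every fixed $q$.
The first step reduces the sum of Theorem~\ref{th:exact} to its initial part
\[
  H_n(x) = n! \sum_{0 \leq j \leq n^{1/3}} a_{n-j}(x/n) \, b_j(x/n).
\]

\begin{lemma} \label{th:negligible}
For $|\theta| \leq \pi/2$, the difference $C_n(x/n) - H_n(x)$ is negligible.
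For any fixed $\eta > 0$ and $\eta \leq |\theta| \leq \pi$, the value $C_n(x/n)$ is negligible.
\end{lemma}

\begin{proof}
Put $t = x/n$, and consider the three numbers
\[
  s_1 = \sigma(\lambda/2) \ <\ s_2 = \sigma(2\lambda/3) \ <\ s_3 = \sigma(\lambda).
\]
By~\eqref{eq:bound}, $|L_p(t)| \leq (e s_1)^p$ for $p \leq n/2$.
On the circle $|z| = 1/(e s_2)$, the polynomial $\sum_{p \leq n/2} L_p(t) z^p$
is therefore bounded by $\sum_p (s_1/s_2)^p = \bigO(1)$,
and Cauchy's inequality gives $b_{n,j}(t) = \bigO((e s_2)^j)$, uniformly in $j$.
We also have $|a_{n-j}(t)| \leq (e s_3)^{n-j}$ and $n! \, e^n = \bigO(n^{n+1/2})$, so
\[
  n! \, a_{n-j}(t) \, b_{n,j}(t) = \bigO \big( \sqrt{n} \, (n s_3)^n (s_2/s_3)^j \big).
\]
The terms $j > n^{1/3}$ of Theorem~\ref{th:exact} thus have a negligible sum.
For $|\theta| \leq \pi/2$, the term $C_n(-t)$ is negligible as well,
by Lemma~\ref{th:penrose} and $s_3 > 1$. This proves the first claim.

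For $|\theta| \geq \pi/2$, the second claim follows from Lemma~\ref{th:penrose}.
For $\eta \leq |\theta| \leq \pi/2$, compactness and~\eqref{eq:sigma} provide a constant $\rho < 1$
such that $|\sigma((n-j-1)t)| \leq \rho s_3$ for all large $n$ and all $j \leq n^{1/3}$.
The $j$th term of $H_n(x)$ then has modulus at most $n! \, (e s_3)^n \rho^{n-j}$,
so $H_n(x)$ is negligible.
\end{proof}

Near the positive axis, $H_n$ can be expanded term by term.

\begin{lemma} \label{th:local}
There are analytic functions $U_0, U_1, \ldots$ on a complex neighbourhood $\Omega$ of $I$
such that, for every fixed $d$ and uniformly for $x \in \Omega$,
\[
  H_n(x) = (n \sigma(x))^n \bigg( \sum_{r < d} U_r(x) n^{-r} + \bigO(n^{-d}) \bigg).
\]
The first one is $U_0(x) = (1-\tau(x)) e^{-x/2}$.
\end{lemma}

\begin{proof}
Let $\zeta(x) = e^{-\mu(x)}/\sigma(x) = \tau(x) e^{-\tau(x)}$. On $I$, we have $0 < \zeta < 1/e$.
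Choose a connected neighbourhood $\Omega$ of $I$, with compact closure in $\Real x > 0$,
on which $|e \zeta| \leq \rho$ for some constant $\rho < 1$.
For some $\delta > 0$, the function
\[
  g(x,h) = \log \frac{(1-h) \, \sigma((1-h)x)}{\sigma(x)} = - \mu(x) h + \bigO(h^2)
\]
is analytic for $x \in \Omega$ and $|h| \leq \delta$.
By Lemma~\ref{th:product}, the $j$th term of $H_n(x)$ is $(n\sigma(x))^n u_j(x,1/n)$, where
\begin{equation} \label{eq:uj}
  u_j(x,\eps) =
  \frac{b_j(\eps x)}{\sigma(x)^j} \,
  \exp \Big( \big( \tfrac{1}{\eps} - j \big) \, g\big(x, (j+1)\eps\big) \Big)
  \prod_{p=0}^{j-1} (1 - p\eps).
\end{equation}
This function is analytic on the disc $|\eps| \leq \delta/(j+1)^2$,
the singularity at $\eps = 0$ being removable.
On this disc, uniformly in $j$ and $x$, the product is $\bigO(1)$,
the argument of the exponential is $-j\mu(x) + \bigO(1)$,
and $|b_j(\eps x)| \leq e^{j + j^2 |\eps x|/2} = \bigO(e^j)$ by~\eqref{eq:bound} and~\eqref{eq:sigma}.
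Hence
\[
  u_j(x,\eps) = \bigO(|e \zeta(x)|^j) = \bigO(\rho^j).
\]
Cauchy's inequality gives $u_{j,r}(x) := [\eps^r] u_j(x,\eps) = \bigO((j+1)^{2r} \rho^j)$ for each fixed $r$.
For large $n$ and $j \leq n^{1/3}$, the point $1/n$ lies within half the radius of the disc,
so the same inequality gives
\[
  u_j(x,1/n) = \sum_{r<d} u_{j,r}(x) n^{-r} + \bigO\big( (j+1)^{2d} \rho^j n^{-d} \big).
\]
Set $U_r = \sum_{j \geq 0} u_{j,r}$.
This series converges uniformly on $\Omega$, and its tail $j > n^{1/3}$ is $\bigO(n^{-d})$.
Summing the last display over $j \leq n^{1/3}$ proves the expansion.

For real $x$, we have $T(\zeta) = \tau$, so~\eqref{eq:lagrange} yields
\[
  U_0 = e^{-\mu} \sum_{j \geq 0} b_j(0) \zeta^j
  = \frac{e^{-\mu}}{A(\zeta,0)}
  = (1-\tau) e^{\tau-\mu}
  = (1-\tau) e^{-x/2}.
\]
This extends to $\Omega$ by analytic continuation.
\end{proof}

For real $x$ and $d=1$, these two lemmas recover the estimate of \cite{S70}:
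the random graph with edge probability $1 - e^{-x/n}$
is connected with probability asymptotic to $(1-\tau(x))(1-e^{-x})^n$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Set $\alpha = k/n$, so that $\mu(\lambda) = 1+\alpha$.
We apply Cauchy's formula in the variable $w = e^t - 1 = t e^{t/2} \sigma(t)$,
along the circle $t = x/n$, $x = \lambda e^{i\theta}$. For large $n$,
\[
  \csg_{n,k}
  = \frac{1}{2\pi i} \oint \frac{t^n C_n(t) \, e^t}{(e^t-1)^{n+k+1}} \, dt
  = \frac{n^k}{2\pi} \int_{-\pi}^{\pi} C_n(x/n) \, W(x,1/n) \, \frac{d\theta}{x^k},
\]
where
\[
  W(x,\eps) = \exp \Big( - (1+\alpha-\eps) \frac{x}{2} - (1+\alpha+\eps) \frac{\log \sigma(\eps x)}{\eps} \Big).
\]
For bounded $x$ and $\alpha$, the function $W$ is analytic and bounded on a fixed disc around $\eps = 0$.
Define
\[
  V_r(x) = \sum_{q=0}^r U_q(x) \, [\eps^{r-q}] W(x,\eps),
  \qquad
  \phi(\theta) = \log \frac{\sigma(\lambda e^{i\theta})}{\sigma(\lambda)} - i \alpha \theta.
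\]
Fix a small $\eta > 0$, such that in particular the arcs $|\theta| \leq \eta$ lie in $\Omega$.
Lemmas~\ref{th:negligible} and~\ref{th:local} give
\[
  \csg_{n,k} = \frac{n^{n+k} \sigma(\lambda)^n}{2\pi \lambda^k}
  \Bigg(
  \int_{-\eta}^{\eta}
  \bigg( \sum_{r<d} V_r(\lambda e^{i\theta}) n^{-r} + \bigO(n^{-d}) \bigg)
  e^{n \phi(\theta)} d\theta
  + \bigO(n^{-d-1})
  \Bigg).
\]
We have $\phi(0) = 0$, $\phi'(0) = i(\mu(\lambda) - 1 - \alpha) = 0$ and $\phi''(0) = -v(\lambda) < 0$.
Laplace's method, recalled with its coefficients $\Lambda_r$ in Lemma~\ref{th:laplace},
therefore applies uniformly for $\lambda \in I$.
Since $V_0(\lambda) = (1-\tau(\lambda)) e^{-(1+\alpha/2)\lambda}$ is bounded away from $0$, it yields
\[
  \csg_{n,k} =
  \frac{n^{n+k} \sigma(\lambda)^n}{\lambda^k}
  \frac{V_0(\lambda)}{\sqrt{2\pi n \, v(\lambda)}}
  \bigg( \sum_{r<d} c_r n^{-r} + \bigO(n^{-d}) \bigg),
\]
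where
\begin{equation} \label{eq:cr}
  c_r = \frac{1}{V_0(\lambda)} \sum_{q=0}^r \Lambda_{r-q} \big( V_q(\lambda e^{i\theta}) \big),
  \qquad c_0 = 1.
\end{equation}
The factor in front of the expansion is $D_{n,k}$, because
\[
  1 - \tau(\lambda) = \frac{e^\lambda - 1 - \lambda}{e^\lambda - 1},
  \qquad
  v(\lambda) = \frac{\lambda}{2} \, \frac{e^{2\lambda} - 1 - 2\lambda e^\lambda}{(e^\lambda-1)^2}.
\]
Appendix~\ref{sec:coefficients} evaluates~\eqref{eq:cr} as a rational function of $\lambda$ and $e^\lambda$.
\end{proof}

\section{Appendix}

\subsection{Laplace's method}

The next statement is standard \citep[see][Appendix~B.6]{FS09}.
Its proof is included to make the uniformity visible.
We write $(2p-1)!! = (2p)!/(2^p p!)$.

\begin{lemma} \label{th:laplace}
Let $f$ and $\phi$ be analytic on $|\theta| \leq \delta$,
with $\phi(\theta) = -v\theta^2/2 + \psi(\theta)$, $v > 0$ and $\psi(\theta) = \bigO(\theta^3)$.
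For every small enough fixed $\eta > 0$,
we have $\int_{-\eta}^{\eta} |e^{n\phi}| \, d\theta = \bigO(n^{-1/2})$ and
\[
  \int_{-\eta}^{\eta} f e^{n\phi} d\theta
  = \sqrt{\frac{2\pi}{nv}} \bigg( \sum_{r<d} \frac{\Lambda_r(f)}{n^r} + \bigO(n^{-d}) \bigg),
  \qquad
  \Lambda_r(f) = \sum_{q=0}^{2r} \frac{(2r+2q-1)!!}{q! \, v^{r+q}} [\theta^{2r+2q}] f \psi^q.
\]
This holds uniformly when $\delta$ is fixed and $|f|$, $|\phi|$ and $1/v$ are bounded.
\end{lemma}

\begin{proof}
Choose $\eta$ such that $\Real \phi(\theta) \leq -v\theta^2/4$ on $[-\eta,\eta]$,
which gives the first claim.
Put $\theta = hy$ with $h = n^{-1/2}$.
The range $|y| > \log n$ contributes less than any power of $1/n$.
For real $y$, the function $h \mapsto f(hy) e^{\psi(hy)/h^2}$
is analytic and uniformly bounded on $|h| \leq \delta (1+|y|)^{-3}$.
For $|y| \leq \log n$, we may therefore replace it with its Taylor polynomial of degree $2d-1$,
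with an error $\bigO((1+|y|)^{6d} n^{-d})$.
Multiply by $e^{-vy^2/2}$ and integrate, extending the range of $y$ to the real line,
again at a cost smaller than any power of $1/n$.
The monomial $\theta^p$ of $f\psi^q/q!$ has become $h^{p-2q} y^p$.
The integral of $y^p e^{-vy^2/2}$ vanishes for odd $p$,
and equals $\sqrt{2\pi/v} \, (p-1)!! \, v^{-p/2}$ for $p = 2r+2q$.
\end{proof}

\subsection{Computation of the coefficients} \label{sec:coefficients}

We sum the series $U_r = \sum_j u_{j,r}$ in closed form; every step is a finite computation.
Let $\mathcal{R} = \mathbb{Q}[T, \frac{1}{1-T}]$.
The operator $z\partial_z = \frac{T}{1-T} \partial_T$
preserves both $e^{T}\mathcal{R}$ and $e^{-T}\mathcal{R}$.
By Lemma~\ref{th:product}, $[t^q] a_j(t)$ is $a_j(0)$ times a polynomial in $j$.
So $[t^q] A$ is obtained by applying a polynomial in $z\partial_z$ to~\eqref{eq:lagrange},
and lies in $e^{-T}\mathcal{R}$.
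Inverting the series in $t$, whose constant term is $e^{-T}/(1-T)$, we find
\[
  B_q(z) := [t^q] A(z,t)^{-1} \in e^{T} \mathcal{R}.
\]
The coefficients of $g(x,h)$ in $h$ are polynomials in $x$ and $\tau$,
because $(1-h) \partial_h g = -\mu((1-h)x)$, $\mu = \tau + x/2$ and $x\tau' = \tau(1-\tau-x)$.
The coefficients of $\prod_{p<j} (1-p\eps)$ are polynomials in $j$.
Expanding~\eqref{eq:uj} thus produces polynomials $P_{r,q}$ with rational coefficients such that
\[
  u_{j,r} = e^{-\mu} \zeta^j \sum_{q=0}^r P_{r,q}(j,x,\tau) \, [z^j] B_q(z),
  \qquad \text{hence} \qquad
  U_r = e^{-\mu} \sum_{q=0}^r P_{r,q}(z\partial_z,x,\tau) B_q(z) \Big|_{z=\zeta}.
\]
Since $T(\zeta) = \tau$, this shows that $U_r \in e^{-x/2} \, \mathbb{Q}[x,\tau,\frac{1}{1-\tau}]$.
It follows that $V_r$ belongs to $e^{-(1+\alpha/2)x} \, \mathbb{Q}[\alpha,x,\tau,\frac{1}{1-\tau}]$,
a space preserved by the operator $\partial = x\partial_x$ (with $\alpha$ held fixed).
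In~\eqref{eq:cr}, we have $\partial_\theta = i\partial$,
and each term contains an even number of derivatives.
Since $\alpha = \tau(\lambda) + \lambda/2 - 1$, we conclude that $c_r$ is a polynomial,
with rational coefficients, in $\lambda$, $\tau(\lambda)$, $1/(1-\tau(\lambda))$ and $1/v(\lambda)$.
It is therefore rational in $\lambda$ and $e^\lambda$, and analytic for $\lambda > 0$.

For example, $U_1 = - \frac{x\tau}{2(1-\tau)^2} e^{-x/2}$ and,
with all functions evaluated at $x = \lambda$,
\[
  c_1 = \frac{\lambda}{2} - \frac{(1+\alpha)\lambda^2}{24} - \frac{\lambda\tau}{2(1-\tau)^3}
  - \frac{\partial^2 V_0}{2 v V_0}
  + \frac{(\partial v)(\partial V_0)}{2 v^2 V_0}
  + \frac{\partial^2 v}{8 v^2}
  - \frac{5 (\partial v)^2}{24 v^3}.
\]

\end{document}
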